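\documentclass[runningheads,envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\NP}{\mathbb{N}_{+}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Rlin}{\R^{\mathrm{lin}}}
\newcommand{\Rpol}{\R^{\mathrm{pol}}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\td}{\mathsf{d}}
\newcommand{\te}{\mathsf{e}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ins}[3]{#1\langle #2,#3\rangle}
\newcommand{\pstep}[1]{\par\smallskip\noindent\underline{\emph{#1}}\ }
\newenvironment{myproof}[1]{\par\medskip\noindent\textit{Proof of #1.}\ }{\qed\medskip}

\title{Polynomial Termination of String Rewriting:\\
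Decidable for One Rule, Undecidable for Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Polynomial Termination of String Rewriting}
\authorrunning{}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Polynomial interpretations are a standard way to prove termination of rewrite systems.
Recently, it was shown to be undecidable whether a given term rewrite system has such a
proof. However, the known reductions need function symbols with several arguments, and
thus they leave open the case of \emph{string} rewriting. In this paper, we settle this
case for every number of rules. Polynomial termination over $\NN$, $\QQ$, and $\RR$, as
well as linear termination over $\NN$, is decidable for one string rewrite rule and
undecidable for two. Undecidability holds over a fixed alphabet, for systems that are
known to be $\omega$-terminating, and also for proofs that remove rules incrementally.
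\end{abstract}

\section{Introduction}\label{sec:intro}

To prove termination by a \emph{polynomial interpretation} \cite{Lankford79}, one maps
every function symbol to a monotonic polynomial such that all rules decrease. Besides the
original version over $\NN$, there are versions over $\QQ$ and $\RR$
\cite{Dershowitz79,Lucas05,NM14}. For other classical techniques like the Knuth--Bendix
order, one can decide whether a suitable order exists \cite{KV03}. In contrast, tools
search for polynomial interpretations within fixed bounds on degrees and coefficients.

For term rewrite systems (TRSs), this cannot be avoided. Mitterwallner and Middeldorp
\cite{MM22} proved that polynomial termination over $\NN$ and its incremental variant are
undecidable. Together with Thiemann \cite{MMT24}, they showed the same for \emph{linear}
interpretations over $\NN$ and for polynomial interpretations over $\QQ$ and $\RR$, even
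for a single rule. Their reductions from Hilbert's tenth problem represent the unknowns
by slopes (over $\NN$) or by degrees (over $\QQ$ and $\RR$), and we use both of these
ideas. But they also need a binary symbol to add up monomials, and symbols of higher
arity to put several constraints into one rule.

Neither is available in a \emph{string rewrite system} (SRS), where all symbols are
unary. Here, polynomial orders are much more constrained: Cropper and Martin \cite{CM01}
showed that their order type is $\omega$, $\omega^2$, or $\omega^\omega$, and that their
numerical invariants are essentially given by degrees and leading coefficients. To the
best of our knowledge, it was open whether polynomial termination of SRSs is decidable,
for each of the three domains.

In the current paper, we answer this question and determine the exact number of rules at
which the problem becomes undecidable. We show the following for linear termination over
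$\NN$ and for polynomial termination over $\NN$, $\QQ$, and $\RR$.
\begin{enumerate}[(1)]
\item For SRSs with two rules, all four problems are $\Sigma^0_1$-complete
  (Cor.~\ref{cor:undec}). This remains true if one only asks for an interpretation that
  removes \emph{one} rule. All systems in our reductions are $\omega$-terminating, so this
  is a \emph{relative} undecidability result in the sense of \cite{GMOZ02}.
\item For SRSs with one rule, all four problems are decidable by explicit criteria
  (Thm.~\ref{thm:one} and Cor.~\ref{cor:dec}). Hence, the one-rule results of
  \cite{MMT24} do not carry over to strings, and the number of rules in (1) is optimal.
\end{enumerate}

Both results come from summing a weight over the occurrences of a marked letter. As a
running example, consider the rule
\begin{equation}\label{eq:running}
  x\,\tc^4\,x \;\to\; \tc^4\,x\,x\,\tc .
\end{equation}
If every $\tc$ is weighted with the product of the $x$'s to its left, then the two sides
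have the weights $4x$ and $4+x^2$. Their difference $-(x-2)^2$ is never positive, which
rules out linear interpretations. However, it has the integer zero $2$, and this yields a
proof where $x$ has degree $2$. In a polynomial that arises in this way, the monomials
are totally ordered by divisibility. One inequality between such polynomials along the
same string is decidable. But two rules can compare two \emph{products} of such
polynomials, and by the equality case of the Cauchy--Schwarz inequality, this suffices to
express any Diophantine equation.

Sect.~\ref{sec:prelim} recalls polynomial interpretations, and Sect.~\ref{sec:chain}
introduces the polynomials described above. We present the undecidability results in
Sect.~\ref{sec:two} and the decision procedures in Sect.~\ref{sec:one}.
Sect.~\ref{sec:concl} summarizes the resulting classification. All proofs are given in
App.~\ref{app:proofs}.

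\section{Preliminaries}\label{sec:prelim}

We fix our notation for string rewriting \cite{BO93} and polynomial interpretations
\cite{NM14} in Sect.~\ref{sec:srs}. Sect.~\ref{sec:known} states the two classical
theorems that we need.

\subsection{String Rewriting and Polynomial Interpretations}\label{sec:srs}

An SRS $\R$ over a finite alphabet $\Sigma$ is a finite set of rules $\ell\to r$ with
$\ell,r\in\Sigma^*$. The string $f_1\cdots f_n$ stands for the term
$f_1(\cdots f_n(t)\cdots)$, and $|w|_f$ is the number of occurrences of $f$ in $w$. Let
$\NP=\NN\setminus\{0\}$ and let $\lc p$ be the leading coefficient of $p\in\RR[t]$.
Throughout, $\DD$ is one of $\NN$, $\QQ$, $\RR$, and $\widehat\DD$ is $\ZZ$, $\QQ$, $\RR$,
respectively.

\begin{definition}[Polynomial Termination]\label{def:pol}
An \emph{interpretation over $\DD$} consists of a positive $\delta\in\DD$, with
$\delta=1$ if $\DD=\NN$, and a polynomial $[f]\in\widehat\DD[t]$ for every $f\in\Sigma$.
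Here, $[f]$ must map $\DD_{\geq0}$ into itself, and $a\geq b+\delta$ must imply
$[f](a)\geq[f](b)+\delta$ for all $a,b\in\DD_{\geq0}$. We set
$[f_1\cdots f_n]=[f_1]\circ\dots\circ[f_n]$, which is $t$ for $n=0$. A rule $\ell\to r$
is oriented \emph{strictly} if $[\ell](a)\geq[r](a)+\delta$ for all $a\in\DD_{\geq0}$, and
\emph{weakly} if $[\ell](a)\geq[r](a)$ for all $a\in\DD_{\geq0}$.

An SRS is \emph{polynomially terminating over $\DD$} if some interpretation over $\DD$
orients all its rules strictly. It is \emph{linearly terminating over $\DD$} if this is
possible with polynomials of degree $1$.
\end{definition}

An SRS \emph{admits a removal step over $\DD$} if some interpretation over $\DD$ with
weakly increasing functions on $\DD_{\geq0}$ orients all rules weakly and at least one
strictly. It is \emph{incrementally} polynomially terminating if repeatedly deleting the
strictly oriented rules of such steps leads to the empty system. Finally, $\R$ is
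\emph{$\omega$-terminating} \cite{Zantema94} if the letters can be interpreted by
arbitrary strictly increasing functions $\NN\to\NN$ such that $[\ell](a)>[r](a)$ for all
$\ell\to r\in\R$ and $a\in\NN$. Polynomial, incremental polynomial, and
$\omega$-termination all imply termination.

\subsection{Existing Results on Polynomial Constraints}\label{sec:known}

The first-order theory of the ordered field $\RR$ is decidable \cite{Tarski51}. Over the
integers, we have the theorem of Matiyasevich, Robinson, Davis, and Putnam.

\begin{theorem}[MRDP \cite{Davis73,Matiyasevich70}]\label{thm:mrdp}
For every recursively enumerable $W\subseteq\NP$ there is a $P\in\ZZ[y_0,\dots,y_k]$ such
that for all $a\in\NP$, we have $a\in W$ iff $P(a,n_1,\dots,n_k)=0$ for some
$n_1,\dots,n_k\in\NP$.
\end{theorem}

\noindent From now on, we fix a $\Sigma^0_1$-complete set $W\subseteq\NP$.

\section{Assignments and Chain Polynomials}\label{sec:chain}

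In Sect.~\ref{sec:asym} we show that for strings, only the behavior of an interpretation
at infinity matters. Sect.~\ref{sec:weights} then describes this behavior by sums over
occurrences of letters.

\subsection{Comparing Polynomials at Infinity}\label{sec:asym}

For $p,q\in\RR[t]$, let $p\succ q$ iff $p\neq q$ and $\lc(p-q)>0$, i.e., iff $p(a)>q(a)$
for all large $a$. This is a total order. If $p,q,u$ are non-constant with positive
leading coefficients, then $p\succ q$ iff $u\circ p\succ u\circ q$ iff
$p\circ u\succ q\circ u$. We will use this without further mention.

\begin{definition}[Assignment]
An \emph{assignment over $\DD$} maps each $f\in\Sigma$ to a polynomial
$[f]\in\widehat\DD[t]$ with $[f]\succeq t$. It is extended to strings by composition.
\end{definition}

So $[f]$ has degree at least $2$ and a positive leading coefficient, or it is linear with
a slope greater than $1$, or it is a \emph{translation} $t+b$ with $b\geq0$.

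\begin{lemma}[Asymptotic Criterion]\label{lem:asym}
\begin{enumerate}[(a)]
\item Every interpretation over $\DD$ is an assignment over $\DD$. If it orients
  $\ell\to r$ strictly (weakly), then $[\ell]\succ[r]$ ($[\ell]\succeq[r]$).
\item If an assignment over $\DD$ satisfies $[\ell]\succ[r]$ for all $\ell\to r\in\R$,
  then there is an interpretation over $\DD$ with the same degrees and with non-negative
  coefficients that orients all rules of $\R$ strictly.
\end{enumerate}
\end{lemma}

Thus, our results do not depend on whether Def.~\ref{def:pol} allows negative
coefficients. Moreover, for SRSs, polynomial termination over $\NN$ implies polynomial
termination over $\QQ$ and $\RR$. This is false for TRSs \cite{NM14}.

\begin{example}\label{ex:running}
For Rule \eqref{eq:running}, the assignment $[x]=t^2$, $[\tc]=2t-1$ gives
$[\ell]-[r]=512t^3-864t^2+128t+224\succ0$. Replacing each $[f]$ by $[f](t+2)-2$ yields the
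interpretation $[x]=t^2+4t+2$, $[\tc]=2t+1$, where
$[\ell]-[r]=512t^3+2208t^2+2816t+1120$.
\end{example}

\subsection{Summing Over Occurrences}\label{sec:weights}

We also use letters as commuting indeterminates. For a string $w$, let $\overline w$ be
the monomial $\prod_f f^{|w|_f}$. The following sum is the commutative version of Fox's
free derivative \cite{Fox53}.

\begin{definition}[Occurrence Sum]
For $w=f_1\cdots f_n$ and $f\in\Sigma$, let
$\partial_f w=\sum_{i:\,f_i=f}\overline{f_1\cdots f_{i-1}}\in\NN[\Sigma]$.
\end{definition}

The same sums describe the constants of linear assignments and the leading coefficients
of arbitrary ones.

\begin{lemma}[Composition]\label{lem:comp}
\begin{enumerate}[(a)]
\item If $[f]=s_f\,t+b_f$ for all $f$, then
  $[w]=\overline w(s)\cdot t+\sum_f(\partial_fw)(s)\cdot b_f$.
\item For any assignment with $n_f=\deg[f]$, we have $\deg[w]=\overline w(n)$ and
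  $\log\lc[w]=\sum_f(\partial_fw)(n)\cdot\log\lc[f]$.
\end{enumerate}
\end{lemma}

We will split $\Sigma$ into a set $X$ of \emph{unknowns} and a set of \emph{markers}. The
\emph{skeleton} of a string results from deleting all markers. Let $\one$ be the vector
$(1,\dots,1)$.

\begin{definition}[Chain Polynomial]\label{def:chain}
A polynomial in $\ZZ[X]$ is a \emph{chain polynomial} if its monomials are totally ordered
by divisibility. A string $w\in X^*$ \emph{carries} $A\in\NN[X]$ if every monomial of $A$
has the form $\overline u$ for a prefix $u$ of $w$. In this case, for a marker $\tc$, the
string $\ins w\tc A$ results from $w$ by inserting $\tc^{\,k}$ directly after $u$, for
every term $k\cdot\overline u$ of $A$.
\end{definition}

A polynomial in $\NN[X]$ is carried by some string iff it is a chain polynomial. For
example, $xyx$ carries $2+3xy$, and $\ins{xyx}{\tc}{2+3xy}=\tc^2xy\,\tc^3x$. But no string
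carries $x+y$. Clearly, $|\ins w\tc A|_\tc=A(\one)$, and after substituting $1$ for the
indeterminate $\tc$ we have
\begin{equation}\label{eq:ins}
 \partial_\tc\,\ins w\tc A=A\qquad\text{and}\qquad
 \partial_x\,\ins w\tc A=\partial_xw\quad\text{for all }x\in X .
\end{equation}

\section{Undecidability for Two Rules}\label{sec:two}

Sect.~\ref{sec:dioph} expresses membership in $W$ by a $2\times2$ determinant of chain
polynomials, and Sect.~\ref{sec:pair} turns such a determinant into two rules. In
Sect.~\ref{sec:main} we combine both steps.

\subsection{From Diophantine Equations to Chain Polynomials}\label{sec:dioph}

As $x+y$ is not a chain polynomial, we first eliminate addition. To this end, we use
J.~Robinson's definition of addition from successor and multiplication \cite{Robinson49}.
A \emph{successor equation} has the form $m+k=m'$, where $k\in\NN$ and $m,m'$ are
monomials (possibly $1$).

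\begin{lemma}[Successor Equations]\label{lem:succ}
There is a finite set $X$ such that for every $a\in\NP$, one can compute a finite set
$\E_a$ of successor equations over $X$ where
\begin{enumerate}[(a)]
\item $\E_a$ has a solution in $\NP^X$ iff $a\in W$, and
\item $\E_a$ always has a solution in $\QQ_{\geq1}^X$.
\end{enumerate}
\end{lemma}

Let $p_1=q_1,\dots,p_h=q_h$ be the equations of $\E_a$, where $p_i=m_i+k_i$, and let
$p_0=q_0=1$. With the monomial $S=\prod_{i=1}^hm_i^2q_i^2$, we define
\[
 F=\sum_{i=0}^hS^i\,p_i^2,\qquad G=\sum_{i=0}^hS^i\,p_iq_i,\qquad
 H=\sum_{i=0}^hS^i\,q_i^2 .
\]
The powers of $S$ arrange the summands one after another along a chain.

\begin{lemma}[Gram Determinant]\label{lem:gram}
$F$, $G$, and $H$ are non-zero chain polynomials in $\NN[X]$. If $s\in\RR_{\geq1}^X$
solves $\E_a$, then $F(s)=G(s)=H(s)$. For all other $s\in\RR_{\geq1}^X$, we have
$G(s)^2<F(s)H(s)$.
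\end{lemma}

\begin{example}\label{ex:gram}
For the single equation $x+1=y$, we get $S=x^2y^2$ and
\[
 F=1+x^2y^2+2x^3y^2+x^4y^2,\qquad G=1+x^2y^3+x^3y^3,\qquad H=1+x^2y^4 .
\]
Indeed, $FH-G^2=x^2y^2\,(x+1-y)^2$.
\end{example}

\subsection{From Chain Polynomials to Two Rules}\label{sec:pair}

\begin{definition}[Rule Pair]\label{def:pair}
Let $A_1,B_1,A_2,B_2\in\NN[X]$ be non-zero chain polynomials. Choose a monomial $T$ that
is divisible by $x\cdot m$ for all $x\in X$ and all monomials $m$ of $A_1$ and $B_2$. Then
$A_1+TB_1$ and $B_2+TA_2$ are chain polynomials, so we can choose strings $w_1$ and $w_2$
that carry them, respectively. The \emph{rule pair} for $(A_1,B_1,A_2,B_2)$ consists of
$\ell_1\to r_1$ and $\ell_2\to r_2$, where
\begin{align*}
 \ell_1&=\ins{w_1}\tc{A_1}, & r_1&=\ins{w_1}\td{TB_1},\\
 \ell_2&=\ins{w_2}\td{TA_2}, & r_2&=\ins{w_2}\tc{B_2}.
\end{align*}
The \emph{extended rule pair} consists of $\ell_i\,\tc\,\te\to r_i\,\te\,\te\,\tc$ for
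$i\in\{1,2\}$. The \emph{determinant} of both pairs is $D=A_1A_2-B_1B_2$.
\end{definition}

\begin{example}
For $(G,F,G,H)$ from Ex.~\ref{ex:gram} and $T=x^4y^5$, we obtain
\begin{align*}
 \tc\,x^2y^3\,\tc\,x\,\tc\,xy^2\,x^2y^2\,x\,x
   &\;\to\; x^2y^3\,x\,xy^2\,\td\,x^2y^2\,\td\,x\,\td^2\,x\,\td,\\
 x^2y^4\,x^2y\,\td\,x^2y^3\,\td\,x\,\td
   &\;\to\; \tc\,x^2y^4\,\tc\,x^2y\,x^2y^3\,x .
\end{align*}
\end{example}

Suppose that the unknowns are interpreted linearly with slopes $s$, that $[\tc]=t+\gamma$,
and that $[\td]=t+\eta$. Since both sides of a rule have the same skeleton, the constants
of the unknowns cancel. By Lemma~\ref{lem:comp}(a) and \eqref{eq:ins}, we get
\begin{equation}\label{eq:diff}
 [\ell_1]-[r_1]=A_1(s)\,\gamma-(TB_1)(s)\,\eta,\qquad
 [\ell_2]-[r_2]=(TA_2)(s)\,\eta-B_2(s)\,\gamma .
\end{equation}
Both numbers can be made positive iff $D(s)>0$. The next lemma shows that other
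assignments do not help, as long as $D$ is negative at all integer points. Here the factor
$T$ is essential: it puts a copy of every unknown between the $\tc$'s and the $\td$'s, and
a non-linear unknown would let the $\td$'s dominate.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\R$ be a rule pair or an extended rule pair with $D(n)<0$ for all $n\in\NP^X$.
Consider an assignment over $\RR$ with $[\ell]\succeq[r]$ for both rules $\ell\to r$ of
$\R$ and $[\ell]\succ[r]$ for at least one of them. Then $[x]$ is linear for all $x\in X$,
and the slopes $s\in\RR_{\geq1}^X$ satisfy $D(s)>0$.
\end{lemma}

\subsection{The Reductions}\label{sec:main}

The quadruple $(G,F,G,H)$ has determinant $0$ at the solutions of $\E_a$. For linear
termination, we perturb it such that the determinant becomes positive there, but remains
negative at all other integer points. Let $U$ be the largest monomial of $G$ and let
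$K=2\,G(\one)\cdot U$. We define $\Rlin_a$ as the rule pair for $(G,\,F,\,KG+1,\,KH)$.

\begin{theorem}[Reduction for $\NN$]\label{thm:lin}
The following are equivalent:
\begin{enumerate}[(a)]
\item $a\in W$.
\item $\Rlin_a$ is linearly terminating over $\NN$.
\item $\Rlin_a$ is polynomially terminating over $\NN$.
\item $\Rlin_a$ admits a removal step over $\NN$.
\end{enumerate}
Moreover, $\Rlin_a$ is linearly terminating over $\QQ$ for every $a\in\NP$.
\end{theorem}

\subsubsection{Reduction for $\QQ$ and $\RR$:}
Here slopes need not be integers, but degrees still are. So as in \cite{MMT24}, we let
the degrees represent the unknowns. Let $\Rpol_a$ be the \emph{extended} rule pair for
$(G,F,G,H)$. If the degrees solve $\E_a$, then one can achieve $[\ell_i]=[r_i]$, and the
suffixes $\tc\,\te$ and $\te\,\te\,\tc$ break the tie. (Rules of the shape
$\tc\,\te\to\te\,\te\,\tc$ are also used to restrict interpretations in
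\cite{MMT24,NM14}.) If merely the slopes of a linear assignment solve $\E_a$, then $\tc$
is a translation, and the suffixes are of no use.

\begin{theorem}[Reduction for $\NN$, $\QQ$, and $\RR$]\label{thm:pol}
For each $\DD\in\{\NN,\QQ,\RR\}$, the following are equivalent:
\begin{enumerate}[(a)]
\item $a\in W$.
\item $\Rpol_a$ is polynomially terminating over $\DD$.
\item $\Rpol_a$ admits a removal step over $\DD$.
\end{enumerate}
\end{theorem}

The rational solution from Lemma~\ref{lem:succ}(b) ensures that termination itself is
never in question.

\begin{lemma}[$\omega$-Termination]\label{lem:omega}
$\Rlin_a$ and $\Rpol_a$ are $\omega$-terminating for all $a\in\NP$.
\end{lemma}

\begin{corollary}[Undecidability for Two Rules]\label{cor:undec}
There is a fixed alphabet over which the following properties of two-rule SRSs are
$\Sigma^0_1$-complete:
\begin{enumerate}[(a)]
\item linear termination over $\NN$;
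\item polynomial termination, incremental polynomial termination, and the existence of a
  removal step, over each of $\NN$, $\QQ$, and $\RR$.
\end{enumerate}
They remain undecidable if the input is promised to be $\omega$-terminating. For the
properties over $\NN$, one can promise linear termination over $\QQ$ in addition.
\end{corollary}

In particular, already for two string rules, there is no computable bound on the
coefficients needed in a linear interpretation over $\NN$, or on the degrees needed in a
polynomial interpretation over $\RR$.

\section{Decidable Cases}\label{sec:one}

We now show that Cor.~\ref{cor:undec} extends neither to a single rule
(Sect.~\ref{sec:single}) nor to linear termination over $\QQ$ or $\RR$
(Sect.~\ref{sec:linreal}).

\subsection{Systems With One Rule}\label{sec:single}

\begin{definition}[Aligned Rule]
For a rule $\ell\to r$, let $X=\{f\in\Sigma\mid|\ell|_f=|r|_f\}$ be the unknowns and
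$Y=\Sigma\setminus X$ be the markers. For $f\in\Sigma$, let $\Delta_f\in\ZZ[X]$ result
from $\partial_f\ell-\partial_fr$ by substituting $1$ for all markers. The rule is
\emph{aligned} if $|\ell|_c<|r|_c$ for all $c\in Y$ and $\ell$ and $r$ have the same
skeleton.
\end{definition}

For an aligned rule, $\Delta_x=0$ for all $x\in X$. Every $\Delta_c$ with $c\in Y$ is a
chain polynomial, since all its monomials come from prefixes of the common skeleton.

\begin{theorem}[Criterion for One Rule]\label{thm:one}
A rule that is not aligned is linearly terminating over $\NN$, $\QQ$, and $\RR$. An
aligned rule is
\begin{enumerate}[(a)]
\item linearly terminating over $\NN$ iff $\Delta_c(n)>0$ for some $c\in Y$ and
  $n\in\NP^X$,
\item linearly terminating over $\QQ$ (or $\RR$) iff $\Delta_c(s)>0$ for some $c\in Y$
  and $s\in\RR_{\geq1}^X$,
\item polynomially terminating over $\DD$ iff it is linearly terminating over $\DD$ or
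  $\Delta_c(n)=0$ for some $c\in Y$ and $n\in\NP^X$.
\end{enumerate}
\end{theorem}

\begin{example}
Rule \eqref{eq:running} is aligned with $\Delta_\tc=-(x-2)^2$. So it is polynomially
terminating over $\NN$, as seen in Ex.~\ref{ex:running}, but not linearly terminating
over $\RR$. For $x\,\tc^{15}\,x\to\tc^{11}\,x\,x\,\tc^5$ we get
$\Delta_\tc=-5x^2+15x-11$, which is positive at $\frac32$ and negative on $\NP$. Hence,
this rule is linearly terminating over $\QQ$, but not polynomially terminating over $\NN$.
\end{example}

The conditions in (a) and (c) ask for integer points. They are decidable because of the
chain structure.

\begin{lemma}[Sign of a Chain Polynomial]\label{lem:sign}
For chain polynomials $P\in\ZZ[X]$, it is decidable whether $P(n)\geq0$ for some
$n\in\NP^X$.
\end{lemma}

\begin{corollary}[Decidability for One Rule]\label{cor:dec}
For one-rule SRSs, linear and polynomial termination over each of $\NN$, $\QQ$, and $\RR$
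are decidable.
\end{corollary}

\subsection{Linear Interpretations Over $\QQ$ and $\RR$}\label{sec:linreal}

It is well known that Tarski's theorem decides the existence of real interpretations of
bounded degree, cf.\ \cite{Dershowitz79}. For linear interpretations of strings, this
also covers $\QQ$.

\begin{theorem}[Linear Termination Over $\QQ$ and $\RR$]\label{thm:linreal}
An SRS is linearly terminating over $\QQ$ iff it is linearly terminating over $\RR$, and
this is decidable.
\end{theorem}

\section{Conclusion}\label{sec:concl}

We determined for which numbers of rules one can decide whether an SRS has a termination
proof by a polynomial interpretation. The following table compares our results with those
for TRSs.

\begin{center}
\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|c|c|}
\hline
Interpretations & SRS, one rule & SRS, two rules & TRS, one rule \cite{MMT24}\\
\hline\hline
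linear over $\NN$ & decidable & undecidable & undecidable\\
\hline
polynomial over $\NN$ & decidable & undecidable & undecidable\\
\hline
polynomial over $\QQ$, $\RR$ & decidable & undecidable & undecidable\\
\hline
\end{tabular}
\end{center}

\noindent
Linear termination over $\QQ$ and $\RR$ is decidable for all SRSs. The alphabet in
Cor.~\ref{cor:undec} is fixed but large, since it depends on a Diophantine representation
of $W$. We do not know how many letters are needed for undecidability. Another question
for future work is whether the same thresholds hold for the weakly monotonic
interpretations that are used with dependency pairs.

\appendix

\section{Proofs}\label{app:proofs}

We prove the results in the order in which they were stated.

\subsection{Proofs for Sect.~\ref{sec:chain}}

\begin{myproof}{Lemma~\ref{lem:asym}}
(a) By induction, $[f](k\delta)\geq[f](0)+k\delta\geq k\delta$ for all $k\in\NN$. Hence
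$[f]\succeq t$. The claim on rules holds because $\DD_{\geq0}$ is unbounded.

(b) Let $q\succ0$. The coefficients of $q(t+N)$ are $q^{(j)}(N)/j!$ for $0\leq j\leq\deg q$,
so they are all positive if $N$ is large. Choose $N\in\NN$ such that this holds for all
non-zero polynomials $[f]-t$ and for all $[\ell]-[r]$ with $\ell\to r\in\R$. Define
$[f]'=[f](t+N)-N$. Then $[w]'=[w](t+N)-N$ for every string $w$.

Each $[f]'-t$ has non-negative coefficients. So $[f]'$ satisfies the conditions of
Def.~\ref{def:pol} for every $\delta>0$. Each $[\ell]'-[r]'$ has non-negative coefficients
and a positive constant term, which is at least $1$ if $\DD=\NN$. For $\QQ$ and $\RR$, we
let $\delta$ be the least of these constant terms. Then all rules are oriented strictly.
\end{myproof}

\begin{myproof}{Lemma~\ref{lem:comp}}
We use induction on $w$. The empty string is trivial. When appending a letter $g$ to $w$,
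the monomial $\overline w$ is multiplied by $g$, the sum $\partial_g w$ grows by
$\overline w$, and all other sums remain the same. Now (a) follows from
$(\sigma t+\beta)\circ(s_gt+b_g)=\sigma s_g\,t+\beta+\sigma b_g$. Part (b) follows from
$\deg(p\circ q)=\deg p\cdot\deg q$ and $\lc(p\circ q)=\lc p\cdot(\lc q)^{\deg p}$.
\end{myproof}

\subsection{Proofs for Sect.~\ref{sec:two}}

\begin{myproof}{Lemma~\ref{lem:succ}}
Let $P$ represent $W$ as in Thm.~\ref{thm:mrdp}, and let $y$ be a fresh variable. Consider
\begin{equation}\label{eq:dioph}
 (2y-3)\cdot P(y_0,\dots,y_k)=0,\qquad 1+(a-1)=y_0 .
\end{equation}
This system is solvable in $\NP$ iff $a\in W$. It always has the solution $y=\frac32$,
$y_0=a$, $y_1=\dots=y_k=1$. Its second equation is a successor equation, and its first
equation does not depend on $a$.

In the first equation, move the negative terms to the other side and add $1$ to both
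sides. Then both sides can be written as expressions that are built from $1$ and variables
by $+$ and $\cdot$. We introduce a fresh variable for every non-variable subexpression.
This yields equations of the forms $1=z$, $u=v$, $uv=z$, and $u+v=z$. The first three are
successor equations. We replace each equation $u+v=z$ by
\[
 uz+1=z_1,\qquad vz+1=z_2,\qquad uv+1=z_3,\qquad z^2z_3+1=z_1z_2
\]
with fresh $z_1,z_2,z_3$. Given the first three equations, we have
$z_1z_2-z^2z_3-1=z\,(u+v-z)$. So for $z\geq1$, the fourth one is equivalent to $u+v=z$.

Let $\E_a$ be the resulting system. Each of its solutions in $\RR_{\geq1}$ restricts to a
solution of \eqref{eq:dioph}. Conversely, the value of each fresh variable is computed from
$1$ and the original variables by sums and products. So each solution of \eqref{eq:dioph}
in $\NP$ or $\QQ_{\geq1}$ extends to a solution of $\E_a$ in the same set.
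\end{myproof}

\begin{myproof}{Lemma~\ref{lem:gram}}
For $i\geq1$, the polynomials $p_i^2=k_i^2+2k_im_i+m_i^2$, $\;p_iq_i=k_iq_i+m_iq_i$, and
$q_i^2$ are chain polynomials whose monomials divide $S$. For $i=0$ they are $1$. Thus, in
each of $F$, $G$, $H$, the monomials of the $i$-th summand form a chain of multiples of
$S^i$ that divide $S^{i+1}$. So $F$, $G$, $H$ are non-zero chain polynomials.

If $s$ solves $\E_a$, then $p_i(s)=q_i(s)$ for all $i$, and hence $F(s)=G(s)=H(s)$. In
general, Lagrange's identity gives
\[
 FH-G^2=\sum_{0\leq i<j\leq h}S^{i+j}\,(p_iq_j-p_jq_i)^2 .
\]
All summands are non-negative at $s$. If $p_j(s)\neq q_j(s)$, then the summand for $(0,j)$
is positive.
\end{myproof}

\begin{myproof}{Lemma~\ref{lem:rigid}}
We start with an observation. For all $n\in\NP^X$ and all reals $\alpha,\beta\geq0$,
\begin{equation}\label{eq:zero}
 A_1(n)\,\alpha\geq(TB_1)(n)\,\beta\ \text{ and }\ (TA_2)(n)\,\beta\geq B_2(n)\,\alpha
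 \quad\text{imply}\quad\alpha=\beta=0 .
\end{equation}
Indeed, we get $(A_1A_2)(n)\,\alpha\geq(TB_1A_2)(n)\,\beta\geq(B_1B_2)(n)\,\alpha$. As
$D(n)<0$, this means $\alpha=0$, and then the first inequality yields $\beta=0$.

In Steps 1 and 2, the number $\epsilon$ refers to the letter $\te$. If $\R$ is not
extended, then we set $\epsilon=0$ and ignore $\te$.

\pstep{1. All markers are linear.}
Let $\alpha,\beta,\epsilon\geq0$ be the logarithms of the degrees of $[\tc],[\td],[\te]$.
Note that $[\ell]\succeq[r]$ implies $\deg[\ell]\geq\deg[r]$. Both sides of each rule have
the same skeleton, so by counting markers we obtain
\[
 A_1(\one)\,\alpha\geq(TB_1)(\one)\,\beta+\epsilon,\qquad
 (TA_2)(\one)\,\beta\geq B_2(\one)\,\alpha+\epsilon .
\]
By \eqref{eq:zero} we have $\alpha=\beta=0$, and thus also $\epsilon=0$.

\pstep{2. All markers are translations.}
Now let $\alpha,\beta,\epsilon\geq0$ be the logarithms of the slopes of
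$[\tc],[\td],[\te]$, and let $n_x=\deg[x]$ for $x\in X$. By Step 1, both sides of each rule
have the same degree. Hence, $[\ell]\succeq[r]$ implies $\lc[\ell]\geq\lc[r]$. We apply
Lemma~\ref{lem:comp}(b). Since the markers have degree $1$, \eqref{eq:ins} shows that the
contributions of the unknowns cancel, and what remains is
\[
 A_1(n)\,\alpha\geq(TB_1)(n)\,\beta+\overline{w_1}(n)\,\epsilon,\qquad
 (TA_2)(n)\,\beta\geq B_2(n)\,\alpha+\overline{w_2}(n)\,\epsilon .
\]
Again, \eqref{eq:zero} gives $\alpha=\beta=0$, and thus $\epsilon=0$. We write
$[\tc]=t+\gamma$ and $[\td]=t+\eta$ with $\gamma,\eta\geq0$.

\pstep{3. The suffixes can be dropped.}
We claim that $[\ell_i]\succeq[r_i]$ for both $i$, and $[\ell_i]\succ[r_i]$ for at least
one $i$. If $\R$ is not extended, then this is our assumption. Otherwise, Step 2 implies
$[\te\,\te\,\tc]\succeq[\tc\,\te]$, and therefore
\[
 [\ell_i]\circ[\tc\,\te]\;\succeq\;[r_i]\circ[\te\,\te\,\tc]\;\succeq\;[r_i]\circ[\tc\,\te].
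\]
The first inequality is strict for at least one $i$, which proves the claim.

\pstep{4. We have $\eta>0$.}
Assume $\eta=0$. Then $[w_2]=[\ell_2]\succeq[r_2]$. As $r_2$ results from $w_2$ by
inserting at least one $\tc$, this forces $\gamma=0$. But then $[\ell_i]=[w_i]=[r_i]$ for
both $i$, in contradiction to Step 3.

\pstep{5. All unknowns are linear.}
Assume $\deg[x]\geq2$ for some $x\in X$. If $m$ is the largest monomial of $A_1$, then
$x\cdot m$ divides every monomial of $TB_1$. So $w_1$ has an occurrence of $x$ to the right
of all places where a $\tc$ is inserted and to the left of all places where a $\td$ is
inserted. In other words,
\[
 w_1=u\,x\,v,\qquad\ell_1=u'\,x\,v,\qquad r_1=u\,x\,v',
\]
where $u'$ results from $u$ by inserting $\tc$'s, and $v'$ results from $v$ by inserting
at least one $\td$.

For $p\succeq t$ and $b\geq0$ we have $(t+b)\circ p\preceq p\circ(t+b)$, because $p-t$ is
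weakly increasing for large arguments. So moving a translation to the right within a
string does not decrease its value w.r.t.\ $\succeq$. With $\kappa=A_1(\one)\,\gamma$,
this gives
\[
 [u']\preceq[u]\circ(t+\kappa)\qquad\text{and}\qquad(t+\eta)\circ[v]\preceq[v'] .
\]
Since $\deg[x]\geq2$ and $\eta>0$, the difference $[x](t+\eta)-[x](t)$ tends to infinity.
Hence $(t+\kappa)\circ[x]\prec[x]\circ(t+\eta)$, and we obtain
\[
 [\ell_1]\preceq[u]\circ(t+\kappa)\circ[x]\circ[v]
 \prec[u]\circ[x]\circ(t+\eta)\circ[v]\preceq[r_1].
\]
This contradicts Step 3.

\pstep{6. The determinant is positive.}
Let $s$ be the slopes of the unknowns. By \eqref{eq:diff} and Step 3, we have
$A_1(s)\,\gamma\geq(TB_1)(s)\,\eta$ and $(TA_2)(s)\,\eta\geq B_2(s)\,\gamma$, and one of
these inequalities is strict. As $\eta>0$, the first one implies $\gamma>0$. So all four
sides are positive. Multiplying the inequalities and dividing by $T(s)\,\gamma\,\eta$
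yields $D(s)>0$.
\end{myproof}

\begin{myproof}{Thm.~\ref{thm:lin}}
Since $K$ is a positive multiple of a monomial, $KG+1$ and $KH$ are chain polynomials. The
determinant of $\Rlin_a$ is
\[
 D=G\,(KG+1)-F\,KH=G-K\,(FH-G^2).
\]

\pstep{(a) $\Rightarrow$ (b), and the claim on $\QQ$:}
Let $s\in\QQ_{\geq1}^X$ solve $\E_a$. By Lemma~\ref{lem:succ}, such an $s$ always exists,
and we can choose $s\in\NP^X$ if $a\in W$. By Lemma~\ref{lem:gram}, $D(s)=G(s)>0$. So there
are $\gamma,\eta\in\NP$ with
\[
 \frac{(TB_1)(s)}{A_1(s)}<\frac\gamma\eta<\frac{(TA_2)(s)}{B_2(s)} .
\]
By \eqref{eq:diff}, the assignment
\begin{equation}\label{eq:asslin}
 [x]=s_x\,t\quad(x\in X),\qquad[\tc]=t+\gamma,\qquad[\td]=t+\eta
\end{equation}
makes both $[\ell_i]-[r_i]$ positive constants. Now apply Lemma~\ref{lem:asym}(b).

\pstep{(b) $\Rightarrow$ (c) $\Rightarrow$ (d):} This is immediate.

\pstep{(d) $\Rightarrow$ (a):}
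Assume $a\notin W$, and let $n\in\NP^X$. By Lemmas~\ref{lem:succ} and \ref{lem:gram}, the
integer $(FH-G^2)(n)$ is at least $1$. Moreover, $G(n)\leq G(\one)\,U(n)<K(n)$. Hence
$D(n)<0$ for all $n\in\NP^X$. By Lemmas~\ref{lem:asym}(a) and \ref{lem:rigid}, a removal
step over $\NN$ would interpret the unknowns linearly with slopes $s$ where $D(s)>0$. But
these slopes are positive integers, a contradiction.
\end{myproof}

\begin{myproof}{Thm.~\ref{thm:pol}}
The determinant of $\Rpol_a$ is $D=G^2-FH$.

\pstep{(a) $\Rightarrow$ (b):}
Let $s\in\NP^X$ solve $\E_a$, let $\lambda=3^{T(s)}\geq3$, and define
\begin{equation}\label{eq:asspol}
 [x]=t^{s_x}\quad(x\in X),\qquad[\tc]=\lambda\,t,\qquad[\td]=3\,t,\qquad[\te]=t+1 .
\end{equation}
Then $[\ell_i]$ and $[r_i]$ are constant multiples of the same power of $t$. By
Lemma~\ref{lem:comp}(b) and \eqref{eq:ins}, the coefficients of $[\ell_1]$, $[r_1]$,
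$[\ell_2]$, $[r_2]$ are the powers of $3$ with the exponents $(GT)(s)$, $(TF)(s)$,
$(TG)(s)$, $(HT)(s)$, respectively. These are equal by Lemma~\ref{lem:gram}. So
$[\ell_i]=[r_i]$ for both $i$. Moreover,
\[
 [\tc\,\te]=\lambda t+\lambda\;\succ\;\lambda t+2=[\te\,\te\,\tc].
\]
Thus $[\ell_i\,\tc\,\te]\succ[r_i\,\te\,\te\,\tc]$. All coefficients are integers, so
Lemma~\ref{lem:asym}(b) applies for each $\DD$.

\pstep{(b) $\Rightarrow$ (c):}
By Lemma~\ref{lem:asym}, we may assume that the coefficients are non-negative. Then all
functions are weakly increasing on $\DD_{\geq0}$.

\pstep{(c) $\Rightarrow$ (a):}
Assume $a\notin W$. By Lemmas~\ref{lem:succ} and \ref{lem:gram}, $D$ is negative on
$\NP^X$. By Lemmas~\ref{lem:asym}(a) and \ref{lem:rigid}, a removal step would yield an
$s\in\RR_{\geq1}^X$ with $D(s)>0$. This contradicts Lemma~\ref{lem:gram}.
\end{myproof}

\begin{myproof}{Lemma~\ref{lem:omega}}
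Let $s\in\QQ_{\geq1}^X$ solve $\E_a$. We read \eqref{eq:asslin} and \eqref{eq:asspol} as
strictly increasing functions on the real interval $[2,\infty)$. The computation of
exponents and coefficients in Lemma~\ref{lem:comp}(b) remains valid for functions
$\mu\,t^{\nu}$ with real $\mu,\nu\geq1$. So the two preceding proofs show that
$[\ell](b)>[r](b)$ for all $b\geq2$ and all rules $\ell\to r$ of $\Rlin_a$ and $\Rpol_a$,
respectively.

In both cases there is a $\theta>0$ such that every $[f]$ is the identity or satisfies
$[f](b)\geq b+\theta$ for all $b\geq2$. Hence, the infinite set
$O=\{[w](2)\mid w\in\Sigma^*\}$ has only finitely many elements below any bound. Thus,
$(O,<)$ is isomorphic to $(\NN,<)$. As $O$ is closed under all $[f]$, this isomorphism
yields the required functions on $\NN$.
\end{myproof}

\begin{myproof}{Cor.~\ref{cor:undec}}
The systems $\Rlin_a$ and $\Rpol_a$ are computable from $a$ and use the fixed alphabet
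$X\cup\{\tc,\td,\te\}$. For non-empty SRSs, polynomial termination implies incremental
polynomial termination (by Lemma~\ref{lem:asym}), which in turn implies the existence of
a removal step. So all hardness claims follow from Thms.~\ref{thm:lin} and \ref{thm:pol}
and Lemma~\ref{lem:omega}.

For membership in $\Sigma^0_1$ over $\NN$ and $\QQ$, enumerate all candidates for
interpretations. For each of them, the required conditions are decidable: over $\NN$ they
are inequalities between univariate polynomials, and over $\QQ$ they are equivalent to the
same conditions over $\RR$ by continuity. Over $\RR$, enumerate bounds on the degrees and
apply Tarski's theorem for each bound. An incremental proof for two rules consists of at
most two such steps.
\end{myproof}

\subsection{Proofs for Sect.~\ref{sec:one}}

For Thm.~\ref{thm:one}, we have to compare polynomials with the same leading term. If
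$p=L\cdot(t^N+N\zeta\,t^{N-1}+\dots)$ with $L>0$ and $N\geq1$, then let $\zeta(p)=\zeta$.
So if $p$ and $p'$ have the same leading term and $\zeta(p)>\zeta(p')$, then $p\succ p'$.
For $q$ with $\lc q>0$ and $\deg q\geq2$, and for $\sigma>0$, we have
\begin{equation}\label{eq:zeta}
 \zeta\bigl(p\circ q\circ(\sigma t+b)\bigr)=\frac{\zeta(q)+b}{\sigma}.
\end{equation}
To see this, note that $\deg q^{N-1}\leq\deg q^N-2$. Hence,
$\zeta(p\circ q)=\zeta(q^N)=\zeta(q)$. Substituting $\sigma t+b$ and expanding the two
highest terms gives \eqref{eq:zeta}.

\begin{myproof}{Thm.~\ref{thm:one}}
By Lemma~\ref{lem:asym}, it suffices to consider assignments with $[\ell]\succ[r]$. When
we define an assignment, letters that are not mentioned are mapped to $t$.

\pstep{Rules that are not aligned:}
If $|\ell|_f>|r|_f$ for some $f$, then take $[f]=t+1$. Otherwise, the skeletons of $\ell$
and $r$ are different strings of the same length. So they have the forms $u\,x\,v$ and
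$u\,x'\,v'$ with letters $x\neq x'$. The monomial $\overline u$ occurs in
$\partial_x(uxv)$, but not in $\partial_x(ux'v')$, since $u$ is the only prefix of its
length. Thus $\Delta_x\neq0$, and there is an integer vector $s$ with all entries at least
$2$ such that $\Delta_x(s)\neq0$. Take $[x]=s_xt+\Delta_x(s)$ and $[z]=s_zt$ for all other
$z\in X$. By Lemma~\ref{lem:comp}(a), $[\ell]-[r]=\Delta_x(s)^2>0$. In both cases the
coefficients are integers, so this works for each $\DD$.

\smallskip\noindent
From now on, let the rule be aligned.

\pstep{(a) and (b):}
Consider a linear assignment $[f]=s_ft+b_f$ with $[\ell]\succ[r]$. Then
$\overline\ell(s)\geq\overline r(s)$. All slopes are at least $1$ and every marker occurs
more often in $r$, so $s_c=1$ and hence $b_c\geq0$ for all $c\in Y$. Whenever all markers
have slope $1$, Lemma~\ref{lem:comp}(a) gives
\[
 [\ell]-[r]=\sum_{c\in Y}\Delta_c(s)\cdot b_c .
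\]
Thus, $\Delta_c(s)>0$ for some $c\in Y$, where $s$ is an integer vector if $\DD=\NN$.
Conversely, if $\Delta_c(s)>0$, then take $[c]=t+1$ and $[x]=s_xt$ for $x\in X$. In (b), we
may assume by continuity that $s$ is rational.

\pstep{(c), ``if'':}
Let $\Delta_c(n)=0$. We take $[x]=t^{n_x}$ for $x\in X$ and $[c]=2t+b$, where
$b\in\{1,-1\}$ is chosen below. After deleting the letters that are mapped to $t$, the
rule reads
\[
 c^{k_0}\,x_1\,c^{k_1}\cdots x_m\,c^{k_m}\;\to\;c^{k'_0}\,x_1\,c^{k'_1}\cdots x_m\,c^{k'_m},
\]
where $n_{x_i}\geq2$ for all $i$, and
$\sum_{i=0}^m(k_i-k'_i)\,n_{x_1}\cdots n_{x_i}=\Delta_c(n)=0$. Since $c\in Y$, there is an
index $j$ with $k_j\neq k'_j$, and we choose the largest one. As the sum is $0$, we have
$j\geq1$. Let
\[
 p=[c^{k_0}\cdots x_j\,c^{k_j}]\qquad\text{and}\qquad p'=[c^{k'_0}\cdots x_j\,c^{k'_j}].
\]
The remaining suffixes are equal, so it suffices to achieve $p\succ p'$. By
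Lemma~\ref{lem:comp}(b) and the vanishing sum, $p$ and $p'$ have the same leading term. We
have $[c^k]=2^kt+(2^k-1)\,b$ and $\zeta([x_j])=0$. So \eqref{eq:zeta} yields
\[
 \zeta(p)-\zeta(p')=b\cdot\bigl(2^{-k'_j}-2^{-k_j}\bigr),
\]
which is positive for one of the two choices of $b$. The coefficients are integers, so
this works for each $\DD$.

\pstep{(c), ``only if'':}
Consider an assignment over $\DD$ with $[\ell]\succ[r]$. If $\Delta_c(n)\geq0$ for some
$c\in Y$ and $n\in\NP^X$, then we are done, using (a) or (b) if $\Delta_c(n)>0$. So assume
that all $\Delta_c$ with $c\in Y$ are negative on $\NP^X$. We construct a linear assignment
over $\DD$.

From $\deg[\ell]\geq\deg[r]$ we see that all markers are linear, and then the two degrees
are equal. With $n_x=\deg[x]$, Lemma~\ref{lem:comp}(b) gives
\[
 0\leq\log\lc[\ell]-\log\lc[r]=\sum_{c\in Y}\Delta_c(n)\cdot\log\lc[c].
\]
Since $\Delta_c(n)<0$ and $\lc[c]\geq1$, all markers are translations. Now write
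\[
 \ell=u_0\,x_1\,u_1\cdots x_m\,u_m\qquad\text{and}\qquad r=v_0\,x_1\,v_1\cdots x_m\,v_m,
\]
where $x_1,\dots,x_m$ are all occurrences of non-linear letters. The strings $u_i$ and
$v_i$ have the same skeleton. So $[u_i]$ and $[v_i]$ are linear with the same slope
$\sigma_i\geq1$, and $\kappa_i=[u_i]-[v_i]$ is a constant. As $[\ell]\neq[r]$, there is a
largest index $j$ with $\kappa_j\neq0$. Then $p=[u_0\cdots x_j\,u_j]$ and
$p'=[v_0\cdots x_j\,v_j]$ satisfy $p\succ p'$, and they have the same leading term. If
$j=0$, then $p-p'=\kappa_0$. If $j\geq1$, then $\zeta(p)-\zeta(p')=\kappa_j/\sigma_j$ by
\eqref{eq:zeta}. In both cases, we conclude that $\kappa_j>0$.

Finally, replace the polynomial of every non-linear letter by $M\cdot t$ with $M\in\NP$.
For the resulting linear assignment over $\DD$, we have
\[
 [\ell]-[r]=\sum_{i=0}^{j}\kappa_i\cdot\sigma_0\cdots\sigma_{i-1}\cdot M^i ,
\]
which is positive if $M$ is large enough.
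\end{myproof}

\begin{myproof}{Lemma~\ref{lem:sign}}
We use recursion on the number of variables. Constant polynomials are trivial. Otherwise,
write $P=\sum_{i=0}^{j}a_im_i$ with $j\geq1$ and $a_j\neq0$, where $m_0=1$ and each
$m_{i-1}$ is a proper divisor of $m_i$. (Here, $a_0$ may be $0$.) Let $x$ be a variable
that divides $m_j/m_{j-1}$, and let $b=\sum_{i<j}|a_i|$. For every $n\in\NP^X$ with
$n_x>b$, we have
\[
 m_j(n)\geq n_x\cdot m_{j-1}(n)>\sum_{i<j}|a_i|\cdot m_i(n),
\]
so $P(n)$ is non-zero and has the sign of $a_j$. Thus, the answer is ``yes'' if $a_j>0$. If
$a_j<0$, then it suffices to check the polynomials that result from substituting
$1,\dots,b$ for $x$. These are chain polynomials with fewer variables.
\end{myproof}

\begin{myproof}{Cor.~\ref{cor:dec}}
We can check whether the rule is aligned and compute all $\Delta_c$. The condition in
Thm.~\ref{thm:one}(a) is decided by applying Lemma~\ref{lem:sign} to the chain polynomials
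$\Delta_c-1$, and the one in Thm.~\ref{thm:one}(b) by Tarski's theorem. By
Thm.~\ref{thm:one}, an aligned rule is polynomially terminating over $\DD$ iff it is
linearly terminating over $\DD$ or $\Delta_c(n)\geq0$ for some $c\in Y$ and $n\in\NP^X$.
The latter is again decided by Lemma~\ref{lem:sign}.
\end{myproof}

\begin{myproof}{Thm.~\ref{thm:linreal}}
By Lemma~\ref{lem:comp}(a), $\R$ is linearly terminating over $\DD\in\{\QQ,\RR\}$ iff there
are $s\in\DD_{\geq1}^\Sigma$ and $b\in\DD_{\geq0}^\Sigma$ such that for all
$\ell\to r\in\R$,
\begin{equation}\label{eq:lincond}
 \overline\ell(s)\geq\overline r(s)\qquad\text{and}\qquad
 \sum_{f\in\Sigma}(\partial_f\ell-\partial_fr)(s)\cdot b_f>0 .
\end{equation}
For $\DD=\RR$, this is decidable by Tarski's theorem. It remains to turn a real solution
into a rational one. The conditions $s_f\geq1$ and $\overline\ell(s)\geq\overline r(s)$ say
that $(\log s_f)_{f}$ lies in a rational polyhedral cone contained in
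$\RR_{\geq0}^\Sigma$. This cone has finitely many generators $g_1,\dots,g_k\in\NN^\Sigma$.
So the vectors $s$ that satisfy these conditions are exactly those with
$s_f=\prod_i\tau_i^{\,g_{i,f}}$ for some reals $\tau_1,\dots,\tau_k\geq1$. The other
inequalities in \eqref{eq:lincond} are strict. Hence, they remain true if we replace all
$\tau_i$ and $b_f$ by sufficiently close larger rational numbers.
\end{myproof}

\end{document}
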